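\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the Tringali--Yan theorem on torsion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite subsets of a monoid $H$ that contain the identity form a monoid $\Pf(H)$ under setwise multiplication. Tringali and Yan proved that, if $H$ and $K$ are cancellative and one of them is torsion, then every isomorphism $\Pf(H) \to \Pf(K)$ induces, through its action on two-element sets, a group isomorphism $g \colon H \to K$.

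We give a short, self-contained proof. The main step shows that $g(xy)$ is either $g(x)g(y)$ or $g(x)^2g(y)$, and the theorem follows by taking inverses. With one more identity, the same argument covers arbitrary groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a monoid, written multiplicatively (our conventions are listed at the end of this section). The finite subsets of $H$ that contain the identity are closed under the product
\[
XY := \{xy : x \in X,\ y \in Y\}.
\]
They form the \textsf{reduced finitary power monoid} $\Pf(H)$ of Fan and Tringali \cite{FT}. In the tradition of Tamura and Shafer's work on power semigroups \cite{TS}, one wants to know how much of $H$ can be recovered from it.

\begin{question}\label{ques}
For which classes of monoids does $\Pf(H) \cong \Pf(K)$, with $H$ and $K$ in the class, force $H \cong K$?
\end{question}

Bienvenu and Geroldinger \cite[Conjecture 4.7]{BG} predicted that numerical monoids form such a class, and Tringali and Yan \cite{TY25} proved them right. Cancellative commutative monoids do not form one, by a construction of Rago \cite{Ra-counter}. In \cite{TY}, Tringali and Yan attached to each isomorphism $f \colon \Pf(H) \to \Pf(K)$ a bijection $g \colon H \to K$, its \textsf{pullback}, determined by $f(\{1,x\}) = \{1,g(x)\}$. Their main result \cite[Theorem 5.1]{TY} is that, if $H$ and $K$ are cancellative and one of them is torsion, then both are groups and $g$ is an isomorphism.

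Question \ref{ques} has since been pursued further. Rago \cite{Ra-iso} classified the pairs of cancellative commutative monoids with isomorphic reduced finitary power monoids. Peng et al.\ \cite[Theorem 3.1]{PJL} proved that the pullback is an isomorphism for all groups; a positive answer for groups had also been announced by Rago (see \cite{Tr}). Both \cite{Ra-iso} and \cite{PJL} quote \cite{TY} for the product of two torsion elements, and we are not aware of any other proof of that case in the literature.

The proof in \cite{TY} examines the relations $x^r = y^s$ between two torsion elements. A sequence of five claims about the minimal such relations shows that $g(xy) \ne g(x)g(y)$ forces $x^2y^2 = 1$, and two more arguments remove this exception \cite[Lemmas 4.5 and 4.6, Proposition 4.7]{TY}. In this note we prove the full result (Theorem \ref{thm:main}) with none of that analysis. In its place we use the observation that
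\[
x \in S \quad\Longrightarrow\quad g(x) \in f(S) \ \text{ or } \ g(x)^2 \in f(S),
\]
whose proof takes two lines (Lemma \ref{lem:member}). For $S = \{1,xy\}\{1,y^{-1}\}$, it leaves only two candidates for $g(xy)$ (Proposition \ref{prop:two}), and comparison with $g(y^{-1}x^{-1})$ selects the right one. We also shorten the construction of the pullback (Sect.~\ref{sec:two}) and the proof that it respects powers (Lemma \ref{lem:powers}), so no result on power monoids is assumed. The extension to all groups then takes a few lines (Remark \ref{rem:groups}).

The closest precedent for Lemma \ref{lem:member} is \cite[Lemma 3.2]{PJL}, which adapts an idea of Peng and Deng \cite{PD}. There, $z \in S$ is shown to be equivalent to the solvability in $A$ of
\[
\{1,u^{-1}\}\{1,uz^{-1}\}S = \{1,u\}A,
\]
provided that $u \notin S \cup z^{-1}S$ and $u^2 \notin S$. A torsion group need not contain such a $u$. We use the same equation with $u = z \in S$, a choice that this proviso excludes; the resulting test is inexact, but always available. For commuting $x$ and $y$, the particular instance that we need also occurs in the proof of \cite[Lemma 6(2)]{Ra-iso}. The other borrowed ingredients are credited where they appear.

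\subsection*{Generalities}
We write $\mathbb N$ for the non-negative integers and $1$ for the identity of any monoid. The \textsf{order} $\ord(x)$ of an element $x$ is the size, possibly $\infty$, of $\{x^k : k \in \mathbb N\}$. The powers $x^k$ with $0 \le k < \ord(x)$ list this set without repetition. An element is \textsf{torsion} if its order is finite, and a monoid is torsion if all its elements are. A monoid is \textsf{cancellative} if each of $xy = xz$ and $yx = zx$ implies $y = z$.

Two facts will be used without comment. First, $A \cup B \subseteq AB$ for all $A, B \in \Pf(H)$. Second, a semigroup isomorphism $\Pf(H) \to \Pf(K)$ maps the identity $\{1\}$ to $\{1\}$.

\section{Two-element sets and the pullback}\label{sec:two}

The two statements of this section are \cite[Theorem 3.2, Corollary 3.3, and Proposition 4.1]{TY}. For elements of infinite order we keep the counting argument of \cite{TY}. The finite orders are handled all at once, by counting the subsets of an idempotent; for the use of subgroups and their subsets in this setting, compare Rago \cite{Ra-aut} and \cite[proof of Proposition 8]{Ra-iso}.

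\begin{proposition}\label{prop:2to2}
Let $H$ and $K$ be monoids. Every isomorphism $f \colon \Pf(H) \to \Pf(K)$ maps two-element sets to two-element sets.
\end{proposition}

\begin{proof}
Let $X = \{1,x\}$ with $x \ne 1$, and put $Y := f(X)$ and $m := \ord(x)$. Since $Y \ne \{1\}$, it suffices to show that $|Y| \le 2$.

\smallskip
\textsc{Case 1:} $m < \infty$. If $E$ is an idempotent of $\Pf(H)$ or $\Pf(K)$, then $AE = E$ is equivalent to $A \subseteq E$, so this equation has exactly $2^{|E|-1}$ solutions $A$ in the same monoid. Hence $f$ preserves the size of idempotents. Now $X^{m-1} = \{x^k : k \in \mathbb N\}$ is an idempotent of size $m$, so $|Y^{m-1}| = m$. As $X^0, \ldots, X^{m-1}$ are distinct, we have
\[
\{1\} = Y^0 \subsetneq Y^1 \subsetneq \cdots \subsetneq Y^{m-1}.
\]
Each of these $m-1$ steps must therefore add exactly one element, and $|Y| = 2$.

\smallskip
\textsc{Case 2:} $m = \infty$. If $A \in \Pf(H)$ and $AX = X^3$, then $\{1,x^2\} \subseteq A \subseteq \{1,x,x^2\}$. So $BY = Y^3$ has at most two solutions $B \in \Pf(K)$. One solution is $Y^2$. For each $u \in Y \setminus \{1\}$, the set $B := Y^2 \setminus \{u\}$ is another, because $uY \subseteq Y^2 = B \cup Y \subseteq BY$ and hence $Y^3 = BY \cup uY = BY$. These are $|Y|$ distinct solutions, so $|Y| \le 2$.
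\end{proof}

\begin{corollary}\label{cor:pullback}
Let $H$ and $K$ be monoids and $f \colon \Pf(H) \to \Pf(K)$ an isomorphism. There is a unique bijection $g \colon H \to K$, the \textsf{pullback} of $f$, with $f(\{1,x\}) = \{1,g(x)\}$ for all $x \in H$. It satisfies $g(1) = 1$ and $\ord(g(x)) = \ord(x)$ for all $x \in H$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:2to2}, the formula defines a unique map $g$, with $g(1) = 1$. The map obtained in the same way from $f^{-1}$ is its inverse. Finally, $\ord(x)$ is the number of distinct sets $\{1,x\}^k = \{1,x,\ldots,x^k\}$ with $k \in \mathbb N$, and $f$ preserves this number.
\end{proof}

\section{The pullback on powers and products}\label{sec:products}

Throughout this section, $H$ and $K$ are groups and $g$ is the pullback of an isomorphism $f \colon \Pf(H) \to \Pf(K)$. We begin with powers (cf.\ \cite[Proposition 4.3]{TY}), running a direct induction on the identity used in \cite[Lemma 4.2]{TY}.

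\begin{lemma}\label{lem:powers}
If $x \in H$, then $g(x^k) = g(x)^k$ for every integer $k$ with $0 \le k < \ord(x)$. If $x$ is torsion, the same holds for every $k \in \mathbb Z$.
\end{lemma}

\begin{proof}
Put $a := g(x)$. Since $a$ and $x$ have the same order, the second assertion follows from the first. We prove the first by induction on $k$, the case $k = 0$ being clear. For $1 \le k < \ord(x)$, applying $f$ to $\{1,x\}^{2k-1} = \{1,x^k\}\{1,x\}^{k-1}$ gives
\[
a^k \in \{1,a\}^{2k-1} = \{1,g(x^k)\}\{1,a,\ldots,a^{k-1}\}.
\]
As $a^k \notin \{1,a,\ldots,a^{k-1}\}$, it follows that $g(x^k) = a^j$ for some $j$ with $1 \le j \le k$. If $j < k$, then $g(x^k) = g(x^j)$ by induction, so $x^k = x^j$, contrary to $k < \ord(x)$. Thus $j = k$.
\end{proof}

\begin{lemma}\label{lem:member}
Assume that $H$ is torsion. If $x \in S \in \Pf(H)$, then $f(S)$ contains $g(x)$ or $g(x)^2$.
\end{lemma}

\begin{proof}
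The set $x^{-1}S$ belongs to $\Pf(H)$, and $\{1,x\}(x^{-1}S) = \{1,x^{-1}\}S$. Put $a := g(x)$ and apply $f$. Since $g(x^{-1}) = a^{-1}$ by Lemma \ref{lem:powers}, we get
\[
a \in \{1,a\}f(x^{-1}S) = \{1,a^{-1}\}f(S) = f(S) \cup a^{-1}f(S). \qedhere
\]
\end{proof}

Lemma \ref{lem:member} says nothing when $x^2 = 1$. In that case the next proof uses instead the identity from \cite[Lemma 6(1)]{Ra-iso}.

\begin{proposition}\label{prop:two}
Assume that $H$ is torsion. For all $x, y \in H$, the element $g(xy)$ equals $g(x)g(y)$ or $g(x)^2g(y)$.
\end{proposition}

\begin{proof}
Put $a := g(x)$, $b := g(y)$, and $c := g(xy)$. By Lemma \ref{lem:powers}, $g$ maps the subgroup $C$ generated by $x$ isomorphically onto the subgroup $D$ generated by $a$. In particular, $c = ab$ if $y \in C$. So let $y \notin C$. Then $xy \notin C$, and since $g$ is injective,
\begin{equation}\label{eq:outside}
b \notin D \quad\text{and}\quad c \notin D.
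\end{equation}

\textsc{Case 1:} $x^2 = 1$. Then $a^2 = 1$ and $\{1,x\}\{1,xy\} = \{1,x\}\{1,y\}$. Applying $f$ gives $c \in \{1,a,b,ab\}$. By \eqref{eq:outside}, either $c = ab$ or $c = b = a^2b$.

\smallskip
\textsc{Case 2:} $x^2 \ne 1$. Then $a$ and $a^2$ lie in $D \setminus \{1\}$. The set $S := \{1,xy\}\{1,y^{-1}\}$ contains $x$, so by Lemmas \ref{lem:powers} and \ref{lem:member} one of $a$ and $a^2$ lies in
\[
f(S) = \{1,c\}\{1,b^{-1}\} = \{1,\ c,\ b^{-1},\ cb^{-1}\}.
\]
By \eqref{eq:outside}, none of $1$, $c$, $b^{-1}$ is in $D \setminus \{1\}$. Hence $cb^{-1}$ equals $a$ or $a^2$.
\end{proof}

\section{Main result}

It remains to apply Proposition \ref{prop:two} to a product and to its inverse.

\begin{theorem}[Tringali and Yan]\label{thm:main}
Let $f \colon \Pf(H) \to \Pf(K)$ be an isomorphism, where $H$ and $K$ are cancellative monoids and at least one of them is torsion. Then both monoids are groups, and the pullback $g \colon H \to K$ of $f$ is an isomorphism.
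\end{theorem}

\begin{proof}
By Corollary \ref{cor:pullback}, $g$ is a bijection that preserves orders, so $H$ and $K$ are both torsion. They are then groups, because $x^i = x^j$ with $i < j$ cancels to $x^{j-i} = 1$.

Fix $x, y \in H$, and put $a := g(x)$, $b := g(y)$, and $c := g(xy)$. By Lemma \ref{lem:powers}, $g$ respects inverses. So Proposition \ref{prop:two}, applied to the pairs $(x,y)$ and $(y^{-1},x^{-1})$, gives
\[
c \in \{ab,\ a^2b\}
\qquad\text{and}\qquad
c^{-1} \in \{b^{-1}a^{-1},\ b^{-2}a^{-1}\}.
\]
Suppose that $c \ne ab$. Then $a^2b = c = ab^2$, so $a = b$ and $x = y$. But now Lemma \ref{lem:powers} yields $c = g(x^2) = a^2 = ab$, a contradiction. Therefore $g(xy) = g(x)g(y)$.
\end{proof}

\begin{remark}\label{rem:groups}
The same proof shows that $g$ is an isomorphism for arbitrary groups $H$ and $K$, which is \cite[Theorem 3.1(i)]{PJL}. Indeed, Lemma \ref{lem:member}, Proposition \ref{prop:two}, and the second paragraph of the last proof use torsion only to know that $g(x^k) = g(x)^k$ for all $x \in H$ and $k \in \mathbb Z$.

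To check this when $x$ has infinite order, we follow \cite[Lemma 3]{Ra-iso}. Put $a := g(x)$ and $d := g(x^{-1})$. Lemma \ref{lem:powers} gives $g(x^k) = a^k$ and $g(x^{-k}) = d^k$ for all $k \in \mathbb N$. Applying $f$ to
\[
\{1,x\}^2\{1,x^{-1}\} = \{1,x^2\}\{1,x^{-1}\}
\]
shows that $a \in \{1,a^2,d,a^2d\}$. The first three values are excluded by the injectivity of $g$. So $a = a^2d$, that is, $d = a^{-1}$, as required.
\end{remark}

\end{document}
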